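\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\Geo}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Lim}{\mathcal L}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Tempered homeomorphisms and proper leaves]{Nielsen--Thurston classification\\ for surfaces of infinite type:\\ tempered homeomorphisms and proper leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

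\begin{abstract}
We prove that every tempered mapping class of a surface of infinite type preserves a geodesic lamination whose leaves are proper lines, such that every first return to a complementary component is periodic, an irrational rotation, or an almost translation. This answers a question of Bestvina, Fanoni and Tao. If the limit sets of curves are locally finite, the lamination can be chosen to be a $1$-manifold, and only periodic maps and translations occur. An example shows that in general no $1$-manifold suffices.
\end{abstract}

\maketitle

\section{Introduction}

A mapping class of a finite-type surface can be cut along an invariant multicurve into periodic and pseudo-Anosov maps. Bestvina, Fanoni and Tao \cite{BFT} began to extend this theorem of Nielsen and Thurston to surfaces $S$ of infinite type. They call a mapping class $\phi$ \emph{tempered} if
\[ \sup_{n\in\Z} i(\phi^n(\alpha),\beta)<\infty \quad\text{for all curves }\alpha,\beta. \]
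The \emph{limit set} $\Lim(\alpha)$ consists of the leaves of the limits of the geodesics $\phi^{n_k}(\alpha)$, for $|n_k|\to\infty$. A tempered class is \emph{well tempered} if all its limit sets are finite. Their main theorem cuts a well-tempered class, along an invariant $1$-manifold made of \emph{lines} (properly embedded copies of $\R$), into periodic maps and translations. Here a \emph{translation} is a generator of a proper action of $\Z$.

Without the finiteness assumption, one needs laminations and further kinds of dynamics. We say that a homeomorphism $f$ of a possibly bordered surface $X$ is:
\begin{itemize}
\item \emph{periodic} if a positive power of $f$ is isotopic to the identity;
\item an \emph{irrational rotation} if $X=Y\ssm C$, where $Y$ is a closed disk, a once-punctured closed disk or a closed annulus, $f$ extends to a homeomorphism of $Y$ which preserves each boundary circle and has irrational rotation number on it, and $C$ is the union of the minimal Cantor sets of these circles. For the annulus we also require a lift of $f$ to have the same translation number on both boundary lines;
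\item an \emph{almost translation} if, for all curves $\alpha,\beta$, the set $\{n\mid i(f^n(\alpha),\beta)\ne0\}$ has upper Banach density zero.
\end{itemize}
The irrational rotation of the sphere minus a Cantor set described in \cite{BFT} is the union of two such disks.

For general tempered classes, the introduction of \cite{BFT} announces an invariant lamination whose returning complementary components are of these three kinds, with almost translations defined by zero density. It leaves open whether the leaves can always be taken to be proper. We show that they can, even uniformly. Our proof does not use the announced result.

\begin{thmintro}\label{thm:A}
Let $\phi$ be a tempered mapping class of a surface $S$ of infinite type. There are a representative $f\in\phi$ and an $f$-invariant geodesic lamination $\lambda$ such that:
\begin{enumerate}
\item every leaf of $\lambda$ is a line, and for every curve $\alpha$ there is a number $C(\alpha)$ with $i(\ell,\alpha)\le C(\alpha)$ for all leaves $\ell$;
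\item if $f$ returns to a component of $S\ssm\lambda$, then the first return, acting on the metric completion of the component, is periodic, an irrational rotation, or an almost translation.
\end{enumerate}
\end{thmintro}

It is natural to ask when $\lambda$ can be a $1$-manifold, that is, have a locally finite set of leaves. Examples 7.8 and 7.9 of \cite{BFT} show that the periodic curves and the wandering curves need not span subsurfaces, even if all limit sets are locally finite. Nevertheless, with a different choice of pieces, local finiteness is enough.

\begin{thmintro}\label{thm:B}
Let $\phi$ be tempered, and suppose that $\Lim(\alpha)$ is locally finite for every curve $\alpha$. Then the lamination in Theorem \ref{thm:A} can be chosen to be a $1$-manifold such that every first return to a component of $S\ssm\lambda$ is periodic or isotopic to a translation. If all geodesics in the limit sets are periodic, for instance if $\phi$ is well tempered, then $f$ returns to every component.
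\end{thmintro}

The translations in Theorem \ref{thm:B} act on the open components. Unlike \cite{BFT} in the well-tempered case, we do not claim that they extend to translations of the closures.

For arbitrary tempered classes, properness of the leaves cannot be improved to local finiteness. It also depends on choosing $\lambda$ with care.

\begin{thmintro}\label{thm:C}
There is a tempered mapping class $\phi$ of a surface of infinite type such that:
\begin{enumerate}
\item every invariant geodesic lamination which is a $1$-manifold has an invariant complementary component on which $\phi$ is not periodic, not an irrational rotation, and not an almost translation;
\item there are invariant annuli bounded by geodesic lines, on whose completions $\phi$ acts by irrational rotations, such that every geodesic lamination containing all these lines has a leaf which is not a line.
\end{enumerate}
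\end{thmintro}

\subsection*{Strategy of proof}

We call a geodesic \emph{frequent} if the iterates of some closed geodesic come arbitrarily close to it with positive upper Banach density. Using Poincar\'e recurrence, we show that frequent geodesics can cross only inside certain periodic or rotating regions, which we call \emph{pieces} (Section \ref{sec:pieces}). The obvious candidate for $\lambda$ is generated by the sides of the pieces and the remaining frequent geodesics. These are all lines, but by Theorem \ref{thm:C}(2) properness can be lost in the closure.

The main idea is that one need not cut along all of them. If $\phi^n(\alpha)$ often crosses $\beta$, then a limit $\ell^+$ of the $\phi^n(\alpha)$ crosses $\beta$, and a limit $\ell^-$ of the $\phi^{-n}(\beta)$ crosses $\alpha$. Cutting along either one destroys this configuration. We enumerate the curves and, roughly, keep the line whose orbit is first crossed later. A retained line which crosses the $j$-th curve then lies in the limit set of one of the first $j$ curves. This gives a bound on intersection numbers which survives in the closure. Some sides of pieces admit no such bound, and there we cut across the piece instead (Section \ref{sec:lamination}).

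Following \cite{BFT}, we use Casson's method of iterating curves \cite{CB}, and the pairing of $\ell^+$ with $\ell^-$ refines the duality of \cite[Lemma 3.7]{BFT}. Convex hulls of fixed sets of lifts go back to Nielsen; see \cite{HT}. Feller, Hubbard and Turner \cite{FHT} used rotation numbers to detect irrational rotation in big mapping classes. We also use Bonahon's geodesic currents \cite{Bon}, and the crossing classes of geodesics of Burger, Iozzi, Parreau and Pozzetti \cite[Section 3.1]{BIPP}.

\section{Background}

\subsection*{Standing assumptions}

The surface $S$ is connected, orientable, of infinite type and without boundary. We write $S=\HH/\Gamma$, where the limit set of $\Gamma$ is all of $S^1=\partial\HH$. Homeomorphisms preserve orientation. \emph{Curves} are simple, closed, and not homotopic to a point or a puncture. We use the following known results.

\begin{thm}\label{thm:known}\leavevmode
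\begin{enumerate}
\item \cite[Theorems 3.1 and 4.1]{CC} Let $X$ be a complete hyperbolic surface with possibly empty geodesic boundary and without half-planes. Every lift of a homeomorphism of $X$ extends continuously to the ideal boundary of the universal cover. The homeomorphism is isotopic to the identity if and only if some lift fixes the ideal boundary pointwise.
\item \cite[Corollary 1.2]{HMV} A mapping class of $S$ which fixes every curve is trivial.
\item \cite[Proposition 3.3]{BFT} A lamination which is geodesic for one hyperbolic metric of the first kind on $S$ is taken to its straightening in any other such metric by a homeomorphism isotopic to the identity.
\item \cite[Theorem 8.6]{BFT} If, for every curve $\alpha$, the geodesics homotopic to $f^n(\alpha)$ leave every compact subset of $S$ as $|n|\to\infty$, then the homeomorphism $f$ is isotopic to a translation.
\end{enumerate}
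\end{thm}

\subsection{Geodesics}

Let $\Geo$ be the space of unoriented geodesics of $\HH$. Two geodesics \emph{cross} if they meet transversely. An \emph{axis} is the axis of a hyperbolic element of $\Gamma$, and it is \emph{simple} if it covers a curve. Let $D\subset S^1$ be the countable set of endpoints of axes.

Recall that axes are dense in $\Geo$, that distinct axes have no common endpoint, and that $\Gamma$ acts properly on triples of distinct points of $S^1$. Every compact subset of $S$ lies in the interior of a finite-type subsurface filled by finitely many curves. Hence every geodesic crosses a simple axis, and every finite family of simple axes lies in a finite family of simple axes with connected union.

For $\ell,m\in\Geo$, let $i(\ell,m)$ be the number of $\Gamma$-orbits of crossing pairs in $\Gamma\ell\times\Gamma m$. Equivalently, it counts the $\Gamma$-translates of $m$ crossing $\ell$, modulo the stabilizer $\Gamma_\ell$.

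We call $\ell$ \emph{proper} if the projection $\ell\to S$ is a proper map. A proper geodesic has no endpoint in $D$, has trivial stabilizer in $\Gamma$, and has a closed discrete $\Gamma$-orbit. If each endpoint of $\ell$ is an endpoint of a proper geodesic, then $\ell$ is proper.

\begin{lemma}\label{lem:proper}
A geodesic is proper if and only if it crosses only finitely many $\Gamma$-translates of each simple axis.
\end{lemma}

\begin{proof}
Necessity is clear. If $\ell$ is not proper, there are points $p_k\in\ell$ going to infinity and $\gamma_k\in\Gamma$ such that $\gamma_kp_k$ converges and $\gamma_k\ell\to m\in\Geo$. Let $b$ be a simple axis crossing $m$. For large $k$, the axis $\gamma_k^{-1}b$ crosses $\ell$ at bounded distance from $p_k$.
\end{proof}

\begin{lemma}\label{lem:lsc}
Suppose that $\ell_k\to\ell$ in $\Geo$, and let $m\in\Geo$. If $\ell_k\ne\ell$ for all $k$, then at most $\liminf i(\ell_k,m)$ elements of $\Gamma m$ cross $\ell$. In all cases $i(\ell,m)\le\liminf i(\ell_k,m)$.
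\end{lemma}

\begin{proof}
Let $m',m''\in\Gamma m$ be distinct and cross $\ell$. They cross $\ell_k$ for large $k$. Suppose that, for infinitely many $k$, an element of $\Gamma_{\ell_k}$ takes $m'$ to $m''$. It takes $\ell_k\cap m'$ to $\ell_k\cap m''$, so by discreteness it is constant along a subsequence. Then so is its axis $\ell_k$, which forces $\ell_k=\ell$. This proves the first statement, and the second follows.
\end{proof}

\subsection{Lifts of a tempered class}

If $\phi$ has finite order, Theorems \ref{thm:A} and \ref{thm:B} hold with $\lambda=\emptyset$. From now on, $\phi$ is tempered and has infinite order. The boundary extensions of the lifts of all powers of $\phi$ form a group $G$ of homeomorphisms of $S^1$. Sending a lift of $\phi^n$ to $n$ defines a homomorphism $\deg\colon G\to\Z$ with kernel $\Gamma$. In particular $G$ is torsion-free. It acts on $\Geo$, preserving axes, simple axes, proper geodesics and intersection numbers. A geodesic is \emph{periodic} if it is fixed by an element of nonzero degree.

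The next lemma is a version of \cite[Proposition 4.2 and Lemma 4.4]{BFT} for closed geodesics that need not be simple.

\begin{lemma}\label{lem:tempered}
For all axes $a,b$, the number $M(a,b)=\sup_{g\in G}i(ga,b)$ is finite. Moreover:
\begin{enumerate}
\item $i(\ell,m)\le M(a,b)$ for all $\ell\in\overline{Ga}$ and $m\in\overline{Gb}$;
\item if $g_ka\to\ell$ in $\Geo$, then either $\ell$ is proper or $g_ka=\ell$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed geodesic $\beta$ is homotopic to an edge path in a finite union of simple closed geodesics $\beta_j$. So there is $C$ with $i(\gamma,\beta)\le C\sum_j i(\gamma,\beta_j)$ for all closed geodesics $\gamma$. Applying this in both variables reduces finiteness to the definition of tempered. Statement (1) follows by applying Lemma \ref{lem:lsc} in each variable, and (2) follows from Lemmas \ref{lem:lsc} and \ref{lem:proper}.
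\end{proof}

\section{Frequent limits}

A set $N\subset\Z$ is \emph{large} if its upper Banach density
\[ \lim_{L\to\infty}\ \max_{n\in\Z}\frac{|N\cap[n,n+L)|}{L} \]
is positive, and \emph{small} otherwise. Finite sets are small. Small sets are preserved by translation, negation and finite unions.

Let $\Phi$ be a map from $G$ to a metrizable space, and let $G'\subset G$. A point $x$ is a \emph{frequent limit} of $\Phi$ along $G'$ if the set $\{\deg g\mid g\in G',\ \Phi(g)\in V\}$ is large for every neighborhood $V$ of $x$. We omit $G'$ when $G'=G$. Such an $x$ is the limit of a sequence $\Phi(g_k)$, where the $g_k\in G'$ have distinct degrees. By taking a finite subcover we obtain:
\begin{equation}\label{eq:compact}
\parbox{.85\textwidth}{if $\deg(G')$ is large and $\overline{\Phi(G')}$ is compact, then $\Phi$ has a frequent limit along $G'$.}
\end{equation}

For an axis $a$, let $\A(a)\subset\Geo$ be the set of frequent limits of $g\mapsto ga$. It is closed and $G$-invariant, and it depends only on the orbit $Ga$. A geodesic is \emph{frequent} if it lies in some $\A(a)$. If $a$ is periodic, then $\A(a)=Ga$. Otherwise $\A(a)$ consists of proper geodesics, by Lemma \ref{lem:tempered}(2).

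\subsection{Recurrence}

An \emph{invariant current} is a $G$-invariant Radon measure on $\Geo$. Let $\nu_n^a$ be the counting measure on $\{ga\mid\deg g=n\}$.

\begin{lemma}\label{lem:current}
Let $V$ be a neighborhood of $\ell\in\A(a)$. There is an invariant current $\mu$, supported in $\A(a)$, which is a weak limit of averages of the $\nu_n^a$ and satisfies $\mu(V)>0$.
\end{lemma}

\begin{proof}
We may assume that $V$ is compact. The set of geodesics crossing a short segment of an axis $b$ has $\nu_n^a$-measure at most $M(a,b)$. So the $\nu_n^a$ are uniformly bounded on compact sets. Choose intervals in $\Z$, of lengths tending to infinity, in which a definite proportion of the $n$ have $\nu_n^a(V)\ge1$. Let $\mu$ be a weak limit of the averages over these intervals. Then $\mu(V)>0$, and $\mu$ is invariant because $g_*\nu^a_n=\nu^a_{n+\deg g}$. A geodesic outside $\A(a)$ has a relatively compact open neighborhood to which $\nu_n^a$ gives positive mass only for a small set of $n$. That neighborhood is $\mu$-null.
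\end{proof}

\begin{lemma}\label{lem:recurrence}
Let $\ell_1,\dots,\ell_r$, $r\ge2$, be distinct proper frequent geodesics with connected union. There are proper frequent geodesics $\ell_j'$, arbitrarily close to $\ell_j$, and elements $t_k\in G$ of distinct degrees, such that $t_k\ell_j'\to\ell_j'$ for all $j$.
\end{lemma}

\begin{proof}
Reorder so that, for $j\ge2$, the geodesic $\ell_j$ crosses some $\ell_{\pi(j)}$ with $\pi(j)<j$. Let $Z_r\subset\Geo^r$ be the open set of tuples having these crossings. The group $\Gamma$ acts freely and properly on $Z_r$, as one sees from the crossing point of the first two geodesics. Let $V_1\times\dots\times V_r\subset Z_r$ be a neighborhood of the given tuple. We have $\ell_j\in\A(a_j)$ for nonperiodic axes $a_j$, and Lemma \ref{lem:current} gives currents $\mu_j$ with $\mu_j(V_j)>0$. Put $M=\max M(a_j,a_{j'})$.

The mass of $Z_2/\Gamma$ for $\nu^{a_1}_n\times\nu^{a_2}_{n'}$ is an intersection number, so it is at most $M$. This bound passes to averages and weak limits, hence to $\mu_1\times\mu_2$. Similarly, a geodesic in the support of $\mu_{\pi(j)}$ has trivial stabilizer in $\Gamma$, so by Lemma \ref{lem:tempered}(1) the geodesics crossing it have $\mu_j$-measure at most $M$. By Fubini's theorem, $\mu_1\times\dots\times\mu_r$ gives $Z_r/\Gamma$ mass at most $M^{r-1}$.

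The group $G/\Gamma=\Z$ preserves this finite measure. By Poincar\'e recurrence, almost every point of $V_1\times\dots\times V_r$ is a tuple as required.
\end{proof}

\subsection{Limits of lifts}

We also consider limits $(u,v)$ of the map $g\mapsto(g|_D,g^{-1}|_D)$, which takes values in the compact metrizable space $(S^1)^D\times(S^1)^D$. We call its frequent limits \emph{frequent pairs}. If $u$ takes distinct values at the endpoints of an axis $a$, we write $u(a)$ for the geodesic joining these values. If $(u,v)$ is a frequent pair, then so is $(v,u)$, and $u(a)\in\A(a)$ whenever it is defined.

\begin{lemma}\label{lem:pairs}
Suppose that $g_k\to u$ and $g_k^{-1}\to v$ pointwise on $D$.
\begin{enumerate}
\item The map $u$ is constant on $D\cap W$ for every component $W$ of $S^1\ssm\overline{v(D)}$.
\item If $u(a)$ is a proper geodesic for some axis $a$, then $v\colon D\to S^1$ is continuous.
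\end{enumerate}
\end{lemma}

\begin{proof}
Arcs are taken counterclockwise. If $x,x'\in D$ and $u(x)\ne u(x')$, then $g_k[x,x']$ converges to $[u(x),u(x')]$. Hence
\[ u\big(D\cap[x,x']\big)\subset[u(x),u(x')],\qquad v\big(D\cap(u(x),u(x'))\big)\subset[x,x'], \]
and the same holds with $u$ and $v$ exchanged. The second inclusion proves (1).

For (2), suppose that $y_j\to y$ in $D$ and $v(y_j)\to z\ne v(y)$. By symmetry we may assume that the arcs $[y,y_j]$ shrink to $y$. Then $u$ equals $y$ on $D\cap W$, where $W=(v(y),z)$. Since $y$ is not an endpoint of $u(a)$, one of the two open arcs $W'$ cut out by $a$ satisfies $y\notin u(D\cap W')$. If $a'$ is an axis from $W$ to $W'$, then $u(a')$ is a geodesic ending at $y$, so it is not proper. By Lemma \ref{lem:tempered}(2), for large $k$ the axis $g_ka'$ is the unique axis ending at $y$. Two different choices of $a'$ give a contradiction.
\end{proof}

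\section{Periodic and rotation pieces}\label{sec:pieces}

\subsection{Definition of the pieces}

A subgroup $A<G$ is \emph{basic} if it is of one of the following two kinds.
\begin{enumerate}
\item[(i)] $A=\langle g\rangle$ with $\deg g\ne0$. We put $\Omega=S^1$ and let $\tau\colon A\to\R/\Z$ be the rotation number.
\item[(ii)] $A$ is the centralizer of a generator $h$ of a maximal cyclic subgroup of $\Gamma$, and $A\not\subset\Gamma$. Then $A\cong\Z^2$, and $A$ preserves each component of $\Omega=S^1\ssm\Fix(h)$. We let $\tau\colon A\to\R$ be the translation number on a component, normalized by $\tau(h)=1$.
\end{enumerate}
In case (ii), $\tau$ does not depend on the component. Otherwise some $t\in A$ has translation numbers of opposite signs on the two components. For an axis $a$ crossing the axis of $h$, the axes $t^ka$ then converge to the axis of $h$, contradicting Lemma \ref{lem:tempered}(2).

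We apply Poincar\'e's theory of circle homeomorphisms \cite[Chapter 11]{KH} to $S^1$ in case (i), and to the components of $\Omega/\langle h\rangle$ in case (ii). If $\tau$ is not injective, its kernel is generated by an element $t$ of positive degree, and we put $E(A)=\Fix(t)$. If $\tau$ is injective, we let $E(A)$ be the union of $S^1\ssm\Omega$ and the minimal sets of $A$ on the components of $\Omega$. In both cases $E(A)$ is closed and meets every component of $\Omega$, and
\begin{equation}\label{eq:limit}
\text{if $t_k\in A$ have distinct degrees and $t_kx\to y$ in $S^1$, then $y\in E(A)$.}
\end{equation}

If $E=E(A)$ has at least three points, we call its convex hull $P\subset\HH$ a \emph{piece}. It is a \emph{rotation piece} if $\tau$ is injective and a \emph{periodic piece} otherwise. The group $G$ permutes the pieces. Every periodic axis lies in the interior of a piece, namely the one defined by the corresponding centralizer. The components $I$ of $S^1\ssm E$ are the \emph{gaps} of $P$. The geodesic $\ell_I$ with the same endpoints as $I$ is a \emph{side} of $P$.

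The set $E$ is nowhere dense. In the periodic case, if $t$ fixed an arc, it would fix a lift of every curve, and $\phi$ would have finite order by Theorem \ref{thm:known}(2). In the rotation case, each component of $\Omega$ has a monotone semiconjugacy $\theta$ to $\R/\Z$ or $\R$, with $\theta(sx)=\theta(x)+\tau(s)$ for $s\in A$. Its nontrivial fibers are the closures of the gaps. If $E$ contained an arc, then $\theta$ would be injective on that component. An axis with both endpoints there would be a limit of other axes in its $A$-orbit, contradicting Lemma \ref{lem:tempered}(2). So in the rotation case $E$ is a Cantor set.

Put $s_k=t^k$ in the periodic case. In the rotation case, choose $s_k\in A$ of distinct degrees with $\tau(s_k)$ decreasing to $0$. The endpoints of each gap $I$ can be labeled $I^+$ and $I^-$ so that
\[ \rho^\pm(x):=\lim_k s_k^{\pm1}x=\begin{cases} I^\pm & \text{if $x$ lies in the gap $I$,}\\ x&\text{if $x\in E$ is not an endpoint of a gap.}\end{cases} \]

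\begin{lemma}\label{lem:axes}
Let $P$ be a piece.
\begin{enumerate}
\item Every geodesic joining two endpoints of gaps is proper. In particular, no endpoint of a gap lies in $D$.
\item For an axis $a$, we have $\rho^\pm(a)\in\A(a)$ whenever this geodesic is defined.
\item An axis which meets $P$ either lies in $\inter P$ or joins two distinct gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at least three gaps, so for each gap $I$ there is a gap $J$ with $J^+\ne I^+$. If an axis $a$ joins $I$ to $J$, then $\rho^+(a)$ is proper by Lemma \ref{lem:tempered}(2), and it ends at $I^+$. The same argument applies to $I^-$, and (1) follows.

Statement (2) is clear in the periodic case. In the rotation case, $s^{\pm1}a\to\rho^\pm(a)$ as $\tau(s)$ decreases to $0$. By equidistribution, the set $\{\deg s\mid s\in A,\ 0<\tau(s)<\varepsilon\}$ is large for every $\varepsilon>0$.

For (3), we only have to exclude an axis $a$ from a gap $I$ to a point $y\in E$. In that case $\rho^+(a)$ joins $I^+$ to $y$ and is proper by Lemma \ref{lem:tempered}(2). This is impossible, as $y\in D$.
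\end{proof}

\begin{lemma}\label{lem:sides}
No geodesic in the support of an invariant current crosses a side of a piece. In particular, no frequent geodesic does.
\end{lemma}

\begin{proof}
Let $I$ be a gap. For disjoint compact arcs $X,Y$, write $X\times Y$ for the set of geodesics from $X$ to $Y$. If such a set has infinitely many disjoint $G$-translates in a compact subset of $\Geo$, then it is null for every invariant current. We cover the open set of geodesics crossing $\ell_I$ by countably many such sets.

In the periodic case, let $X\subset I$ be a compact arc with disjoint $t$-iterates. Choose $z\in E\ssm\overline I$, and let $Y^\pm$ be the closed arc from $z$ to $I^\pm$ which misses $I$. The sets $t^kX\times Y^-$, $k\ge0$, are disjoint translates of $X\times Y^-$ and lie in a compact set. The same holds for the translates $t^{-k}X\times Y^+$ of $X\times Y^+$.

In the rotation case, let $X\subset I$ and $Y\subset S^1\ssm\overline I$ be compact arcs. Collapsing the closure of each gap gives a circle on which $s_k$ converges uniformly to the identity, and in which $X$ and $Y$ have disjoint images. The gaps $s_kI$ are distinct. So for large $k$ the sets $s_k(X\times Y)$ are disjoint and lie in a compact set.

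The last statement follows from Lemma \ref{lem:current}.
\end{proof}

\begin{cor}\label{cor:disjoint}
No side of a piece meets the interior of a piece. Distinct pieces have disjoint interiors.
\end{cor}

\begin{proof}
Let $m$ be a geodesic meeting $\inter P$. If $P$ is periodic, then $m$ crosses a geodesic $d$ joining two endpoints of gaps. Since $d$ is proper and periodic, the counting measure on $Gd$ is an invariant current. If $P$ is a rotation piece, there is a gap with closure strictly on each side of $m$. For an axis $a$ joining these gaps, the frequent geodesic $\rho^+(a)$ crosses $m$. In either case $m$ is not a side of any piece, by Lemma \ref{lem:sides}. The second statement follows by connectedness.
\end{proof}

\subsection{Stabilizers}

\begin{lemma}\label{lem:commute}
Let $\gamma\in\Gamma$ and let $\mathbf y$ be a triple of distinct points of $S^1$. Let $B\subset S^1$ be a finite set with at least two points in each component of $S^1\ssm\mathbf y$ and of $S^1\ssm\gamma\mathbf y$. If $t_k\in G$ and $t_kB\to B$ in the Hausdorff topology, then $\gamma$ commutes with $t_k^{-1}t_l$ for some $k\ne l$.
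\end{lemma}

\begin{proof}
The points of $t_kB$ stay uniformly apart. So $t_k\mathbf y$ and $t_k\gamma\mathbf y$ stay in a compact set of triples of distinct points. The element $t_k\gamma t_k^{-1}\in\Gamma$ takes the first triple to the second, so it takes only finitely many values.
\end{proof}

\begin{lemma}\label{lem:rotation}
The stabilizer $G_P$ of a rotation piece $P$ is a basic subgroup, with injective $\tau$, which defines $P$.
\end{lemma}

\begin{proof}
Let $A$ define $P$, and let $\gamma\in\Gamma\cap G_P$ be nontrivial. The points of $E$ which are not endpoints of gaps form an infinite $\gamma$-invariant set, on which $s_k$ converges to the identity. By Lemma \ref{lem:commute}, $\gamma$ commutes with a nontrivial $s\in A$. Then $s$ fixes the fixed points of $\gamma$, but it has no fixed point in $\Omega$.

In case (i) it follows that $\Gamma\cap G_P$ is trivial. So $G_P$ is cyclic, and its generator has irrational rotation number and minimal set $E$.

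In case (ii) it follows that $\Gamma\cap G_P=\langle h\rangle$, so $G_P$ normalizes $\langle h\rangle$. If $ghg^{-1}=h^{-1}$, then conjugation by $g$ changes the sign of $\tau$ and fixes $g^2\in A$. This gives $g^2=1$, which is impossible. Hence $G_P=A$.
\end{proof}

\subsection{Frequent limits and pieces}

\begin{prop}\label{prop:crossing}
Two frequent geodesics which cross lie in the interior of a piece.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sides}, a frequent geodesic lies either in the interior of a given piece, or in the closed half-plane behind one of its sides. Crossing frequent geodesics lie in the same one of these regions. If one of our two geodesics is an axis, it is periodic and we are done.

Otherwise, let $\K$ be their class for the equivalence relation generated by crossing on the set of proper frequent geodesics. By the previous paragraph, it suffices to find a piece whose interior meets the closed convex hull of $\K$. Let $G_\K$ be the stabilizer of $\K$, and put $H=G_\K\cap\Gamma$. If we apply Lemma \ref{lem:recurrence} to geodesics of $\K$, with small enough perturbations, then $\ell_j'\in\K$, and $t_k\in G_\K$ for large $k$. This is because crossing is an open condition.

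Suppose that $H$ contains a hyperbolic element $\gamma$. The set of endpoints of geodesics of $\K$ is $\gamma$-invariant and infinite. So it contains a set $B$ as in Lemma \ref{lem:commute}, for a suitable triple. Choose a finite subfamily of $\K$, with connected union, whose endpoints include $B$. Apply Lemma \ref{lem:recurrence} to it, and then Lemma \ref{lem:commute} to the set of endpoints of the $\ell'_j$. We find that $\gamma$ commutes with an element of nonzero degree. Its axis is thus periodic and lies in the interior of a piece. It also lies in the closed convex hull of $\K$, as required.

In the remaining case, $H$ is trivial or is generated by a parabolic element. If $H$ is trivial, then $G_\K$ is cyclic. Otherwise $G_\K$ fixes the parabolic fixed point and, since it preserves orientation, centralizes the stabilizer of this point in $\Gamma$. Apply Lemma \ref{lem:recurrence} to two crossing geodesics of $\K$. The resulting $t_k$ lie in a basic subgroup $A$. By \eqref{eq:limit}, the four endpoints of $\ell_1'$ and $\ell_2'$ lie in $E(A)$. So these two geodesics lie in the interior of a piece.
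\end{proof}

\begin{prop}\label{prop:polygon}
Let $(u,v)$ be a frequent pair such that $v$ is continuous and $F=\overline{v(D)}$ has at least three points. Then $F$ lies in the ideal boundary of a piece.
\end{prop}

\begin{proof}
By continuity, every geodesic with endpoints in $F$ is a limit of frequent geodesics $v(b)$, with $b$ an axis. So it crosses no side of a piece. If $F$ meets a gap $I$ of a piece, it follows that $F\subset\overline I$. It therefore suffices to find a piece whose interior meets the convex hull of $F$. If $F$ has at least four points, then two of the geodesics $v(b)$ cross, and Proposition \ref{prop:crossing} applies.

Suppose that $F=\{x_1,x_2,x_3\}$, and let $T$ be its convex hull. Choose open arcs $Y_j$ such that $v=x_j$ on $D\cap Y_j$. Choose three pairwise crossing axes, one joining each pair of these arcs. Their images under $v$ are the edges of $T$, which are thus frequent. By Proposition \ref{prop:crossing}, we may assume that no frequent geodesic crosses an edge of $T$.

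Let $\mathbf p\in D^6$ list the endpoints of the three axes. The point $\mathbf x=v(\mathbf p)$ is a frequent limit of $g\mapsto g\mathbf p$. We claim that it is the only one in a small compact neighborhood $V$ of $\mathbf x$. Indeed, a frequent limit in $V$ gives three frequent geodesics close to the edges of $T$, whose closures in $\HH\cup S^1$ meet pairwise. They cross no edge, so they lie in the three closed half-planes behind the respective edges. The closures of these half-planes meet only at the vertices of $T$. So the three geodesics are the edges, which proves the claim.

The set $N=\{\deg g\mid g\mathbf p\in V\}$ is large. Hence $N\cap(N-q)$ is large for some $q\ge1$: otherwise arbitrarily many translates of $N$ would be disjoint up to small sets. For each $n$ in this set, choose $g,g'$ of degrees $n$ and $n+q$ taking $\mathbf p$ into $V$. The element $t=g'g^{-1}$ has degree $q$ and satisfies $tV\cap V\ne\emptyset$. There are only finitely many such elements, because $\Gamma$ acts properly on triples. So a single $t$ occurs for a large set of $n$.

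By \eqref{eq:compact}, the set $V\cap t^{-1}V$ contains a frequent limit. The set of frequent limits is $G$-invariant, so the claim gives $t\mathbf x=\mathbf x$. Thus $T$ lies in the periodic piece defined by $\langle t\rangle$.
\end{proof}

\section{A lamination with proper leaves}\label{sec:lamination}

Enumerate the curves of $S$, and let $a_j$ be an axis covering the $j$-th curve. Put
\[ \A_j=\A(a_1)\cup\dots\cup\A(a_j),\qquad M_j=\max_{j'\le j}M(a_{j'},a_j). \]
Then $i(m,a_j)\le M_j$ for all $m\in\A_j$. The \emph{rank} of a simple axis $a$ is the least $j$ with $a\in Ga_j$. The \emph{height} $\hgt(\ell)$ of a geodesic is the least rank of a simple axis crossing it. We call $\ell$ \emph{early} if $\ell\in\A_{\hgt(\ell)}$.

A side $\ell$ of a piece $P$ is \emph{shadowed} if there are at most three geodesics of $\A_{\hgt(\ell)}$, all contained in $P$, such that every axis crossing $\ell$ crosses one of them.

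For distinct gaps $I,J$ of a piece, let $Q(I,J)$ be the convex hull of $\ell_I\cup\ell_J$. It is an ideal quadrilateral or triangle. Its edges other than $\ell_I$ and $\ell_J$ are its \emph{walls}. Since its vertices are not in $D$,
\begin{equation}\label{eq:walls}
\text{an axis which meets $Q(I,J)$ either joins $I$ to $J$ or crosses a wall.}
\end{equation}
Suppose that some simple axis joins $I$ to $J$, and let $j$ be the least rank of such an axis. We call $\{I,J\}$ a \emph{channel of rank $j$} if every wall belongs to $\A_j$ and has height greater than $j$. In that case the walls are early, and by \eqref{eq:walls}
\begin{equation}\label{eq:height}
\hgt(\ell)\ge j\quad\text{for every geodesic }\ell\subset Q(I,J).
\end{equation}
Equality holds if $\ell$ separates $I$ from $J$, in particular for $\ell=\ell_I$. All these notions are $G$-invariant.

\begin{lemma}\label{lem:dichotomy}
For every gap $I$ of a piece $P$, either $\ell_I$ is shadowed or $I$ belongs to a channel.
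\end{lemma}

\begin{proof}
Let $j=\hgt(\ell_I)$, and let $a$ be a simple axis of rank $j$ crossing $\ell_I$. By Lemma \ref{lem:axes}, it joins $I$ to another gap $J$. There are two possible cyclic orders, in which adjacent endpoints of $I$ and $J$ are allowed to coincide.

Suppose that the order is $I^-,I^+,J^-,J^+$. Consider the open arcs from $I^+$ to $J^+$ and from $J^-$ to $I^-$ which contain $J$. They miss $I$ and cover $S^1\ssm\overline I$. So every axis crossing $\ell_I$ crosses $\rho^+(a)$ or $\rho^-(a)$. Both lie in $\A_j$, so $\ell_I$ is shadowed.

Suppose that the order is $I^-,I^+,J^+,J^-$. The walls of $Q(I,J)$ are those of $\rho^+(a)$ and $\rho^-(a)$ which are defined, so they lie in $\A_j$. If $\{I,J\}$ is not a channel, then a simple axis $a'$ of rank at most $j$ crosses a wall, say $\rho^+(a)$. The set $S^1\ssm(I\cup J)$ has two components. One endpoint of $a'$ lies in the component bounded by $I^+$ and $J^+$, and $\rho^-$ keeps it there. The other endpoint lies in $I$, in $J$, or in the second component, and $\rho^-$ takes it into the second component. So $\rho^-(a')$ is a geodesic of $\A_j$, contained in $P$, which separates $I$ from $J$. By \eqref{eq:walls}, this geodesic and the walls shadow $\ell_I$.
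\end{proof}

Let $\Lambda_0\subset\Geo$ consist of:
\begin{itemize}
\item the walls of all channels;
\item the shadowed sides of all pieces;
\item the early geodesics which meet the interior of no piece.
\end{itemize}
Let $\Lambda$ be the closure of $\Lambda_0$. It is $G$-invariant.

\begin{prop}\label{prop:lamination}
No two geodesics of $\Lambda$ cross. For every $j$, each geodesic of $\Lambda$ crosses at most $3M_j$ elements of $\Gamma a_j$. In particular, it is proper.
\end{prop}

\begin{proof}
The geodesics of $\Lambda_0$ are proper, by Lemma \ref{lem:axes}(1) and because periodic axes lie in the interiors of pieces. By Lemmas \ref{lem:lsc} and \ref{lem:proper}, it suffices to prove the first two statements for $\Lambda_0$.

A geodesic which crosses a wall or a side meets the interior of a piece, and geodesics of the last two kinds do not. Two geodesics of the third kind do not cross, by Proposition \ref{prop:crossing}. Finally, let $w$ and $w'$ be walls of channels of ranks $j\le j'$. Then $w$ is a limit of simple axes of rank at most $j$, and none of these crosses $w'$. So $w$ does not cross $w'$.

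Now suppose that $\ell\in\Lambda_0$ crosses an element of $\Gamma a_j$, so that $\hgt(\ell)\le j$. If $\ell$ is early, then $\ell\in\A_j$ and $i(\ell,a_j)\le M_j$. Otherwise $\ell=\ell_I$ is a shadowed side of a piece $P$. Let $m\in\A_j$ be one of the geodesics shadowing it. It is enough to show that the elements of $\Gamma a_j$ crossing both $\ell$ and $m$ are inequivalent under $\Gamma_m$, since there are then at most $i(m,a_j)\le M_j$ of them.

This is clear if $m$ is proper. If $m$ is an axis, it lies in $\inter P$. So $\Gamma_m$ preserves $P$, and it preserves each half-plane bounded by $m$. An element of $\Gamma_m$ which takes one of our axes to another therefore takes the endpoint in $I$ to the endpoint in $I$. It preserves the proper geodesic $\ell_I$, and so it is trivial.
\end{proof}

We call the geodesics of $\Lambda$ \emph{leaves}, and the components of the complement of their union in $\HH$ \emph{regions}. A region is \emph{outer} if it is not contained in a piece.

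\begin{lemma}\label{lem:outer}
If an outer region $R$ meets a piece $P$, there is a channel $\{I,J\}$ of $P$ with $R\cap P\subset Q(I,J)$. Every axis in $R$ which meets $P$ joins $I$ to $J$. In particular, outer regions contain no periodic axes.
\end{lemma}

\begin{proof}
Since $R$ is connected, it meets a side $\ell_I$ of $P$. This side is not a leaf, so $I$ belongs to a channel $\{I,J\}$ by Lemma \ref{lem:dichotomy}. The walls are leaves, so $R$ lies on the same side of each wall as $\ell_I$. Hence $R\cap P\subset Q(I,J)$, and the second statement follows from \eqref{eq:walls}. The last one holds because a periodic axis is contained in a piece.
\end{proof}

It remains to show that we have cut enough.

\begin{prop}\label{prop:outer}
If $a$ and $b$ are simple axes contained in outer regions, then the set $\{\deg g\mid g\in G,\ ga\text{ crosses }b\}$ is small.
\end{prop}

\begin{proof}
Suppose that it is large. Fix compact fundamental segments $\sigma_a\subset a$ and $\sigma_b\subset b$ for $\Gamma_a$ and $\Gamma_b$. Let $G'$ be the set of $g$ such that $ga$ crosses $b$ in $\sigma_b$ and $g^{-1}b$ crosses $a$ in $\sigma_a$. Any $g$ for which $ga$ crosses $b$ can be moved into $G'$ by multiplying by $\Gamma_b$ on the left and by $\Gamma_a$ on the right. So $\deg(G')$ is large. Let $(u,v)$ be a frequent pair along $G'$, and put
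\[ \ell^+=u(a),\qquad \ell^-=v(b). \]
These geodesics are defined, and they meet $\sigma_b$ and $\sigma_a$ respectively. They are proper, because $a$ and $b$ are not periodic. So $\ell^+$ crosses $b$ and $\ell^-$ crosses $a$, and both $u$ and $v$ are continuous by Lemma \ref{lem:pairs}(2). Neither geodesic crosses a leaf, since no element of $Ga\cup Gb$ does. Thus $\ell^+$ lies in the region of $b$, and $\ell^-$ lies in the region of $a$.

\medskip\noindent\textbf{Claim.} We have $\ell^+\in\A_{\hgt(\ell^-)}$ and $\ell^-\in\A_{\hgt(\ell^+)}$.
\medskip

By symmetry, it suffices to find a simple axis $a'$ of rank at most $\hgt(\ell^-)$ with $u(a')=u(a)$. Let $F=\overline{v(D)}$. By Lemma \ref{lem:pairs}(1), it is enough that $a'$ and $a$ join the same two components of $S^1\ssm F$.

If $F$ consists of the two endpoints of $\ell^-$, take a simple axis of least rank crossing $\ell^-$. Otherwise, by Proposition \ref{prop:polygon}, $F$ lies in the ideal boundary of a piece $P$, so $\ell^-\subset P$. By Lemma \ref{lem:outer}, there is a channel $\{I,J\}$ of $P$ such that $\ell^-\subset Q(I,J)$ and $a$ joins $I$ to $J$. Take a simple axis of least rank joining $I$ to $J$. Its rank is at most $\hgt(\ell^-)$ by \eqref{eq:height}. This proves the claim.

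We may now assume, by symmetry, that $\hgt(\ell^-)\le\hgt(\ell^+)$. Then $\ell^+$ is early. Since it is not a leaf, it meets the interior of a piece $P$, and it lies in $P$ by Lemma \ref{lem:sides}. By Lemma \ref{lem:outer}, there is a channel $\{I,J\}$ of $P$, of some rank $j$, such that $\ell^+\subset Q(I,J)$ and $b$ joins $I$ to $J$. As $\ell^+$ crosses $b$, it separates $I$ from $J$. Hence $\hgt(\ell^+)=\hgt(\ell_I)=j$, and $\ell^+\in\A_j$. By \eqref{eq:walls}, the geodesic $\ell^+$ and the walls shadow $\ell_I$. So $\ell_I$ is a leaf which crosses $b$, a contradiction.
\end{proof}

\section{Structure theorems for tempered maps}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:lamination}, the set $\Lambda$ projects to a geodesic lamination $\lambda$ satisfying (1). For any representative $f_0\in\phi$, the lamination $f_0(\lambda)$ is geodesic for the push-forward metric, and its straightening is $\lambda$. So Theorem \ref{thm:known}(3) gives a representative $f$ preserving $\lambda$.

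Let $U$ be a component of $S\ssm\lambda$ to which $f$ returns, and let $R$ be a region covering it. The completion of $U$ is $\overline R/\Gamma_R$, where $\overline R$ is the closure in $\HH$. It has geodesic boundary and contains no half-planes. There are three cases.

\emph{Case 1: $R$ is outer.} A curve of $U$ which is not homotopic to a puncture of $S$ has its geodesic representative in $U$, because no leaf is closed. So intersection numbers of curves of $U$ are the same in $U$ as in $S$. By Proposition \ref{prop:outer}, the first return is an almost translation.

\emph{Case 2: $R$ lies in a periodic piece.} An element $t$ of positive degree fixes the ideal boundary of the piece pointwise. So it preserves $R$ and fixes its ideal boundary pointwise. The first return is periodic by Theorem \ref{thm:known}(1).

\emph{Case 3: $R$ lies in a rotation piece $P$.} We first show that $R=\inter P$. Some $t$ of nonzero degree preserves $R$. It preserves $P$ by Corollary \ref{cor:disjoint}, so it belongs to the basic subgroup $G_P$ of Lemma \ref{lem:rotation}. Let $E'\subset E$ be the ideal boundary of $R$. In case (i), $t$ acts minimally on $E$, so $E'=E$.

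In case (ii), let $x$ be a point of $E'$ in a component $W$ of $\Omega$. Both sequences $(t^nx)_{n\in\Z}$ and $(t^nhx)_{n\in\Z}$ run from one end of $W$ to the other. So a geodesic in $\overline R$ crosses a geodesic in $h\overline R$, which gives $hR=R$. Since $\langle t,h\rangle$ acts minimally on $E\cap W$, we get $E\cap W\subset E'$. If $E'$ missed a component of $\Omega$, the axis of $h$ would bound $R$ and be a leaf. This is impossible, so again $E'=E$.

The quotient $Y=(P\cup(E\cap\Omega))/\Gamma_P$ is a closed disk, a once-punctured closed disk or a closed annulus, according as $\Gamma_P$ is trivial, parabolic or hyperbolic. The first return extends to $Y$ by Theorem \ref{thm:known}(1). Its rotation or translation numbers on the boundary are given by $\tau$, and its minimal sets there make up $(E\cap\Omega)/\Gamma_P$. So it is an irrational rotation.
\end{proof}

\subsection{Locally finite limit sets}

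\begin{proof}[Proof of Theorem \ref{thm:B}]
We keep the same pieces and repeat Section \ref{sec:lamination}, with ``large'' now meaning ``infinite''. For a simple axis $a$ covering $\alpha$, the set $\A(a)$ now consists of all lifts of geodesics of $\Lim(\alpha)$. These are proper geodesics or periodic axes, so by hypothesis $\A(a)$ is closed and discrete in $\Geo$. It still contains the geodesics $\rho^\pm(a)$, and \eqref{eq:compact} still holds. The only other facts about frequent limits used in Section \ref{sec:lamination} are Lemma \ref{lem:sides} and Proposition \ref{prop:crossing}, for geodesics of $\bigcup_j\A_j$, and Proposition \ref{prop:polygon}. We check these three in turn.

The counting measure on $\A_j$ is an invariant current, so Lemma \ref{lem:sides} applies to it.

For Proposition \ref{prop:crossing}, it suffices as before to consider crossing proper geodesics $\ell,m\in\A_j$. Write $\ell=\lim g_ka$, with distinct degrees. For large $k$, the geodesics $g_k^{-1}m\in\A_j$ cross $a$, so they lie in finitely many $\Gamma_a$-orbits. Hence $m$ is periodic, and so is $\ell$ by symmetry. Since $i(\ell,m)<\infty$, an element of nonzero degree fixes both $\ell$ and $m$. Its square fixes their four endpoints, so they lie in the interior of a periodic piece.

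For Proposition \ref{prop:polygon}, let $(u,v)$ be the limit of a sequence $g_k$ with distinct degrees. Since $v$ is continuous, it takes at least three values on the endpoints of some finite family of simple axes with connected union. Applying $g_k^{-1}$ and passing to the limit, we find distinct geodesics $e,e'\in\bigcup_j\A_j$, with endpoints in $F$, whose closures in $\HH\cup S^1$ meet.

Suppose that both $g_ke$ and $g_ke'$ leave every compact subset of $\Geo$. Along a subsequence they shrink to a common point $z$. The endpoints of $e$ and $e'$ cut $S^1$ into three or four closed arcs. Along a further subsequence, one of these arcs, $X$, has the property that $g_kX$ eventually contains any given point other than $z$. Then $v(D\ssm\{z\})\subset X$, and $F\subset X$ by continuity. But $X$ contains only two of the endpoints, a contradiction.

By discreteness, we may therefore assume that $g_ke$ is constant. The stabilizer of $e$ has a basic subgroup $A$ of index at most two. After passing to a subsequence, $g_k^{-1}g_1\in A$ for all $k$. Then $F\subset E(A)$ by \eqref{eq:limit}, as required.

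So Section \ref{sec:lamination} and the proof of Theorem \ref{thm:A} apply. We next show that $\Lambda_0$ has no accumulation point in $\Geo$, so that $\lambda$ is a $1$-manifold. It suffices to see that only finitely many $\Gamma_{a_j}$-orbits in $\Lambda_0$ cross $a_j$. The early geodesics crossing $a_j$ lie in $\A_j$, which has finitely many such orbits. If a shadowed side of a piece crosses $a_j$, then the piece contains a geodesic of $\A_j$ crossing $a_j$. A geodesic lies in at most two pieces, and $a_j$ crosses at most two sides of each piece. This proves finiteness.

There are no rotation pieces. Indeed, if a simple axis $a$ crossed a side of one, then the distinct geodesics $s_k\rho^+(a)\in\A(a)$ would converge to $\rho^+(a)$.

Let $U$ be a returning component covered by an outer region, with first return $f^p$. By Proposition \ref{prop:outer}, any two curves $\alpha,\beta$ of $U$ satisfy $i(f^{pn}(\alpha),\beta)=0$ for large $|n|$. If $U$ has infinite type, give it a hyperbolic metric of the first kind. Letting $\beta$ range over filling systems of finite-type subsurfaces, we see that the iterates of $\alpha$ leave every compact set. So $f^p|_U$ is isotopic to a translation, by Theorem \ref{thm:known}(4). If $U$ has finite type, it contains no curves, since otherwise a finite filling system would meet every iterate. Its mapping class group is then finite, and $f^p|_U$ is periodic.

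Finally, every leaf is a side of a periodic piece or belongs to some $\A_j$. So if all limit geodesics are periodic, then so are all leaves, and $f$ returns to every component.
\end{proof}

\section{An example}

We prove Theorem \ref{thm:C} by joining infinitely many irrational rotations, with different angles, along a wandering surface.

Let $\psi\colon\R\to(0,1)$ be an increasing diffeomorphism. The map $\Psi(x,s)=(x,\psi(x-s))$ is an injection of $\R\times[0,1)$ into the torus $\R^2/\Z^2$. The points $\Psi(\pm k,2^{-k})$, $k\ge1$, converge to the origin. Let $N$ be the torus with these points and the origin removed. The maps
\[ (-k,k)\times[-1,1]\to N,\qquad (x,y)\mapsto\Psi\Big(x,\ 2^{-k}+2^{-k-3}\,y\,(1-x^2/k^2)\Big) \]
parametrize pairwise disjoint strips $B_k$, each closed in $N$. The circle $\delta\subset N$ on which the first coordinate equals $1/2$ crosses the core $y=0$ of $B_k$ at $2k$ points, all with the same sign.

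Choose numbers $\omega_k$ such that $1,\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q$. Let $T_k$ be a Denjoy homeomorphism of a circle $C_k$, with rotation number $\omega_k$, whose minimal set is the complement of the orbit of one open interval $I_k$ \cite[Section 12.2]{KH}. We form $S$ from $N\times\Z$ and the open annuli $C_k\times(-1,1)$. Let $f$ act by $(z,n)\mapsto(z,n+1)$ on the former, and by $T_k\times\mathrm{id}$ on the latter. Glue $\inter B_k\times\{0\}$ to $I_k\times(-1,1)$ by an orientation-preserving product map which keeps the coordinate $y$, and extend the gluing $f$-equivariantly.

The result is Hausdorff, because each $B_k$ is closed in $N$. So $S$ is a connected oriented surface and $f$ is a homeomorphism. Let $\phi$ be its mapping class, and put $c_k=C_k\times\{0\}$ and $\delta_n=\delta\times\{n\}$.

\begin{lemma}\label{lem:example}
The surface $S$ has infinite type, and $\phi$ is tempered. The $c_k$ are pairwise nonisotopic curves fixed by $f$, and the axes covering them lie in rotation pieces.
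\end{lemma}

\begin{proof}
Every curve is homotopic to a finite concatenation of arcs in copies of $N$ and embedded arcs in the circles $c_k$. To see this, subdivide it at points of $N\times\Z$ into arcs lying in copies of $N$ or in the annuli, and push the latter to the cores. The same holds with $C_k\times\{1/2\}$ in place of $c_k$. Represent $\alpha$ in the first way and $\beta$ in the second. Arrange that the projections to $N$ of the arcs in copies of $N$ are in general position with each other, and with the traces of the finitely many circles used. The map $f$ preserves the circles and the projection to $N$. So the number of crossings of $f^n(\alpha)$ with $\beta$ is bounded, and $\phi$ is tempered.

All crossings of $\delta_n$ with $c_k$ have the same sign. So these loops are curves, and a lift of $\delta_n$ meets a lift $\tilde c_k$ at most once. The lifts of the $\delta_n$ which meet $\tilde c_k$ are pairwise disjoint. Hence their endpoints on either side of $\tilde c_k$ depend monotonically on their crossing points. It follows that a lift of $f$ preserving $\tilde c_k$ has translation number $\pm\omega_k$, modulo $\Z$, on the two arcs of $S^1$ cut out by $\tilde c_k$. Thus $\tau$ is injective on the corresponding centralizer. Moreover the $c_k$ are pairwise nonisotopic, so $S$ has infinite type.
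\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We denote geodesic representatives by a star.

(1) An invariant locally finite family of geodesic curves and lines cannot cross $c_k^*$. Otherwise its lifts crossing an axis of $c_k$ would form finitely many orbits under the stabilizer of this axis in $\Gamma$, and $\omega_k$ would be rational. In particular, no periodic curve crosses $c_k^*$.

Let $\lambda$ be an invariant geodesic lamination which is a $1$-manifold. Then $\delta_0^*$ is not a leaf, so it meets $\lambda$ in finitely many points. Some component $\sigma$ of $\delta_0^*\ssm\lambda$ therefore meets infinitely many of the disjoint geodesics $c_k^*$. These all lie in the component $U$ of $S\ssm\lambda$ containing $\sigma$. So $U$ is invariant and is neither a disk nor an annulus, and $\phi$ is not an irrational rotation on it.

Choose three points in order along $\sigma$, lying on distinct geodesics $c,c',c''$ among the $c_k^*$. If $c'$ cut off an open annulus from $U$, then $\sigma$ would enter this annulus and would have to leave it again to reach $c$ or $c''$. This would give a geodesic bigon. So $c'$ is not peripheral in $U$, and some curve $\beta$ of $U$ crosses it. Since $c'$ is fixed, $\phi$ is not an almost translation on $U$. Since $\beta$ is not periodic, $\phi$ is not periodic on $U$.

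(2) We take the annuli covered by the rotation pieces of Lemma \ref{lem:example}. As in Case 3 of the proof of Theorem \ref{thm:A}, $\phi$ acts on their completions by irrational rotations.

Lift the arc $\Psi(\{1/2\}\times[0,1/2])$ of $\delta_0$ to $\HH$. Let $\tilde c_k$ be the lift of $c_k$ through its point $s=2^{-k}$, and let $P_k$ be the corresponding piece. For every $r\ge1$, the rectangle $\Psi([\frac12,r+\frac12]\times[0,2^{-r-1}])$ lies in $N$. Lifting these rectangles gives distinct lifts $\tilde\delta^0,\tilde\delta^1,\dots$ of $\delta_0$ such that $\tilde c_k$ crosses $\tilde\delta^0,\dots,\tilde\delta^{k-1}$ in this order, and crosses no other lift of any $\delta_n$ in between. Let $b_r$ be the axis with the same endpoints as $\tilde\delta^r$.

Fix $k\ge2$ and one of the arcs of $S^1$ cut out by $\tilde c_k$. The semiconjugacy $\theta$ of $P_k$ takes the same value at the endpoints of $b_0,\dots,b_{k-1}$ in this arc. Otherwise, as $\tau$ has dense image, another lift of some $\delta_n$ would come between two consecutive ones. So these endpoints lie in one gap, and the corresponding side $\ell_k$ of $P_k$ crosses $b_0,\dots,b_{k-1}$.

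The axes $b_r$ have disjoint closures, and each separates its predecessor from its successor. Hence a subsequence of the $\ell_k$ converges to a geodesic which crosses $b_r$ for every $r\ge1$. By Lemma \ref{lem:proper} this geodesic is not proper. Its projection is a leaf of every geodesic lamination containing the boundary lines of the annuli.
\end{proof}

\begin{thebibliography}{BIPP}

\bibitem[BFT]{BFT} M.~Bestvina, F.~Fanoni and J.~Tao, \emph{Towards Nielsen--Thurston classification for surfaces of infinite type: well-tempered homeomorphisms}, arXiv:2303.12413.

\bibitem[Bon]{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[BIPP]{BIPP} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, Proc. Lond. Math. Soc. \textbf{123} (2021); arXiv:1902.07680.

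\bibitem[CC]{CC} J.~Cantwell and L.~Conlon, \emph{Hyperbolic geometry and homotopic homeomorphisms of surfaces}, Geom. Dedicata \textbf{177} (2015); numbering as in arXiv:1305.1379.

\bibitem[CB]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[FHT]{FHT} P.~Feller, D.~Hubbard and H.~Turner, \emph{The Dehn twist coefficient for big and small mapping class groups}, arXiv:2308.06214.

\bibitem[HT]{HT} M.~Handel and W.~Thurston, \emph{New proofs of some results of Nielsen}, Adv. Math. \textbf{56} (1985), 173--191.

\bibitem[HMV]{HMV} J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. \textbf{68} (2019), 743--753.

\bibitem[KH]{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

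\end{thebibliography}

\end{document}
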